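\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\En}{\mathsf{E}_{n}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\OH}{\operatorname{H}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title[The structure theorem for polarized endomorphisms]
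{A direct proof of the structure theorem for polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the structure theorem of Nakayama and Zhang
for complex normal projective varieties with a non-isomorphic polarized
endomorphism, in its strong form without a Calabi--Yau factor.
In the non-uniruled case, a limit of rescaled iterates uniformizes the
variety by an affine space. The uniruled case is reduced to this one by
an identity between Chow forms.
\end{abstract}

\subjclass[2020]{14J10, 14E20, 32H50}
\keywords{endomorphism, abelian variety, Green function, Chow form}
\maketitle

\section{Introduction}

All varieties in this article are defined over \( \C \).
An endomorphism \( f \) of a normal projective variety \( X \) is
\emph{polarized} if \( f^{*}H \sim \q H \) for an ample divisor \( H \)
and a positive integer \( \q \). Such an \( f \) is finite of degree
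\( \q^{\dim X} \), so for \( \dim X > 0 \) it is non-isomorphic exactly
when \( \q > 1 \).
The varieties which carry a non-isomorphic polarized endomorphism were
described by Fakhruddin \cite{Fa} in the smooth case with non-negative
Kodaira dimension, and by Nakayama and Zhang \cite{NZ} in general.
The description was sharpened in \cite{GKP} and \cite{MZ}.
Our purpose is to give a simpler proof of the resulting theorem.

\begin{theorem}\label{ThA}
Let \( X \) be a normal projective variety with a non-isomorphic
polarized endomorphism \( f \). Then there are a normal projective
variety \( V \), an abelian variety \( A \), a finite surjective morphism
\( \tau \colon V \to X \), a dominant rational map
\( \pi \colon V \ratmap A \), and polarized endomorphisms \( f_{V} \) of
\( V \) and \( f_{A} \) of \( A \) with the following properties\emph{:}
\begin{enumerate}
\item \( \tau \circ f_{V} = f \circ \tau \) and
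\( \pi \circ f_{V} = f_{A} \circ \pi \).
\item The covering \( \tau \) has no ramification in codimension one.
\item For non-uniruled \( X \), the map \( \pi \) is an isomorphism and
\( \kappa(X) = 0 \).
\item For uniruled \( X \), the graph \( \Gamma_{\pi} \subset V \times A \)
is equi-dimensional over \( A \), and \( \pi \) is birational to the
maximal rationally connected \emph{(MRC)} fibration of a smooth model of
\( V \).
\end{enumerate}
\end{theorem}

In the main theorem of Nakayama and Zhang (\cite{NZ}, Theorem~1.1), the
target of \( \pi \) is \( A \times S \), where \( S \) is either a point
or a weak Calabi--Yau variety of dimension at least four with a
non-quotient singularity. Theorem~\ref{ThA} is that theorem together with
the assertion that \( S \) may be taken to be a point. The latter was
conjectured in \cite{NZ}, Conjecture~1.2, and proved by Greb, Kebekus and
Peternell (\cite{GKP}, Theorem~1.21).

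The proof in \cite{NZ} uses the abundance theorem in numerical dimension
zero, Kawamata's splitting of the Albanese map, the finiteness of local
algebraic fundamental groups of canonical threefolds, Yau's theorem, and
the theory of intersection sheaves \cite{Ny}. The removal of \( S \) in
\cite{GKP} also uses Xu's finiteness theorem \cite{Xu}, and through it the
minimal model program. Meng and Zhang \cite{MZ} prove the descent of the
polarization by a study of cones, and retain the non-uniruled case from
these works. A recent approach for log-terminal K\"ahler varieties
\cite{MaZ} goes through the positivity of tangent sheaves and the
existence of minimal models in numerical dimension zero.

None of these tools is used here. Besides resolution of singularities
and textbook material, our proof of Theorem~\ref{ThA} needs only the
facts (A)--(C) listed below. Of these, (A) and (B) are also the starting
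point of \cite{NZ}, and (C) is Bieberbach's theorem.
If \( X \) is not uniruled, then (A) gives an invariant volume form. We
show that, for almost every point \( x \), a subsequence of the maps
\[ z \longmapsto f^{k}(x + \q^{-k/2}z) \]
converges to a map \( \C^{n} \to X \) which is the quotient by a
crystallographic group. Nothing about the singularities of \( X \) beyond
normality has to be known in advance.
If \( X \) is uniruled, then the single identity \eqref{eq:chow} shows
that \( f \) induces a morphism on a suitable base of the MRC fibration,
and also that this morphism is polarized.

The closest earlier work on the analytic side concerns Latt\`es maps of
\( \PP^{n} \). The rescaling by \( \q^{-k/2} \) is taken from Berteloot
and Dupont \cite{BD} (cf.\ \cite{Ma} for \( n = 1 \)). The idea of
recovering a crystallographic group from a flat Green current is due to
Berteloot and Loeb \cite{BL}. In \cite{BD}, the convergence is derived
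from estimates on Lyapunov exponents and inverse branches. We obtain it
instead from Lebesgue's differentiation theorem, at once on all of
\( \C^{n} \), and we obtain the surjectivity of the limit from a
compactness argument.

The second main result of \cite{NZ} (Theorem~1.3 there) follows quickly,
with one correction. As in \cite{NZ}, let \( q^{\natural}(X, f) \) be the
supremum of the irregularities \( \tilde{q}(X') \) of smooth models of
\( X' \), where \( X' \to X \) runs over the finite coverings \'etale in
codimension one to which \( f \) lifts.

\begin{theorem}\label{ThB}
Let \( X \) and \( f \) be as in \emph{Theorem~\ref{ThA}}, and put
\( n = \dim X \) and \( q^{\natural} = q^{\natural}(X, f) \).
Then \( \kappa(X) \leq 0 \), \( q^{\natural} \leq n \), and the following
hold\emph{:}
\begin{enumerate}
\item\label{B1} If \( q^{\natural} = 0 \), then \( X \) is rationally
connected.
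\item\label{B2} \( X \) is Q-abelian exactly when \( q^{\natural} = n \).
\item\label{B3} There is a diagram
\( A \xleftarrow{\varpi} Z \xrightarrow{\rho} V \xrightarrow{\tau} X \)
of normal projective varieties, with polarized endomorphisms compatible
with one another and with \( f \), such that \( A \) is abelian of
dimension \( q^{\natural} \), \( \tau \) is finite and \'etale in
codimension one, \( \rho \) is birational, and \( \varpi \) is flat and
surjective with irreducible, normal, rationally connected fibers.
The group \( \pi_{1}(X) \) has a subgroup of finite index which is a
quotient of \( \Z^{2q^{\natural}} \).
\item\label{B4} If \( q^{\natural} = n - 1 \), then the diagram can be
chosen so that \( Z \) is the \( \PP^{1} \)-bundle of a vector bundle of
rank two on \( A \), and the exceptional locus of \( \rho \) is empty, a
section, or a union of two disjoint sections.
\end{enumerate}
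\end{theorem}

The case of two sections is absent from \cite{NZ}, Theorem~1.3~(4).
Example~\ref{ex:join} shows that the statement is false without it.

\subsection*{Notation and Conventions}

Results of \cite{NZ} are numbered as in the arXiv version.
A \emph{quasi-\'etale covering} is a finite surjective morphism of normal
varieties which is \'etale in codimension one. By purity, it is \'etale
over the smooth locus. A normal projective variety is \emph{Q-abelian} if
it has an abelian variety as a quasi-\'etale covering. A point counts as
an abelian variety, and its identity map as polarized.
Lebesgue measure on \( \C^{n} \) is denoted by \( d\lambda \), and
``psh'' stands for plurisubharmonic. We write \( \En \) for the group of
maps \( z \mapsto Tz + b \) of \( \C^{n} \) with \( T \) unitary.

We quote the following results, in which \( M \) and \( M' \) are smooth
projective varieties. The last one is needed only for Theorem~\ref{ThB}.
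\begin{itemize}
\item[(A)] If \( M \) is not uniruled, then \( K_{M} \) is
pseudo-effective (\cite{BDPP}, Corollary~0.3). Equivalently, \( K_{M} \)
has a singular Hermitian metric \( e^{-\varphi} \) whose local weights
\( \varphi \) are psh (\cite{De}, Proposition~4.2).
\item[(B)] \( M \) has an MRC fibration \( M \ratmap Y_{0} \)
(\cite{Ca}, \cite{KoMM}). It is characterized birationally by two
properties: the general fibers are irreducible and rationally connected,
and \( Y_{0} \) is not uniruled, possibly a point
(\cite{GHS}, Corollary~1.4). A dominant rational self-map of \( M \)
induces one of \( Y_{0} \) (\cite{Ko96}, Theorem~IV.5.5).
\item[(C)] In a discrete group of isometries of \( \R^{m} \) with compact
quotient, the translations form a lattice of rank \( m \) and of finite
index (\cite{Bi}).
\item[(D)] A dominant rational map \( M \ratmap M' \) with rationally
connected general fibers induces an isomorphism
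\( \pi_{1}(M) \simeq \pi_{1}(M') \) (\cite{Ko93}, Theorem~5.2).
\end{itemize}

\section{Some preliminary lemmas}

From now on, \( X \) is a normal projective variety of dimension
\( n \geq 1 \), and \( f \) is an endomorphism with
\( f^{*}H \sim \q H \) and \( \q > 1 \). Replacing \( H \) by a multiple,
we assume that \( |H| \) embeds \( X \) in \( \PP^{N} \).

\begin{lemma}\label{lem:ext}
Let \( \phi \colon V \ratmap V' \) be a rational map of projective
varieties with \( V \) normal, and let \( a \colon V' \to P \) be a finite
morphism. If \( a \circ \phi \) is a morphism, then so is \( \phi \).
\end{lemma}

\begin{proof}
The graph of \( \phi \) lies in \( V \times_{P} V' \). Hence it is finite
and birational over the normal variety \( V \), and so isomorphic to
\( V \).
\end{proof}

\begin{lemma}\label{lem:const}
Let \( U \subset X_{\reg} \) be a Zariski open set whose complement in
\( X \) has codimension at least two. Then every pluriharmonic function on
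\( U \) is constant.
\end{lemma}

\begin{proof}
A general one-dimensional linear section of \( X \) is an irreducible
complete curve contained in \( U \), and a general pair of points lies on
such a curve. The maximum principle gives the assertion.
\end{proof}

Let \( C \subset \C^{N+1} \) be the affine cone over \( X \). We put
\( C^{\times} = C \setminus \{0\} \) and write \( [v] \in X \) for the
image of \( v \in C^{\times} \). The next lemma is the usual construction
of the Green function (cf.\ \cite{HP}).

\begin{lemma}\label{lem:green}
There are a holomorphic map \( F \colon C^{\times} \to C^{\times} \) with
\( [F(v)] = f([v]) \) and a continuous function
\( G \colon C^{\times} \to \R \) such that \( G(v) - \log\|v\| \) is
bounded and
\[ G \circ F = \q G, \qquad G(tv) = G(v) + \log|t|
\quad (t \in \C \setminus \{0\}). \]
Moreover, \( G \circ \theta \) is psh for every holomorphic map
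\( \theta \) from a manifold to \( C^{\times} \).
\end{lemma}

\begin{proof}
We identify \( C^{\times} \) with the set of non-zero vectors of the line
bundle \( \SO_{X}(-H) \). The isomorphism
\( \SO_{X}(-\q H) \simeq f^{*}\SO_{X}(-H) \) turns
\( v \mapsto v^{\otimes \q} \) into a lift \( F \) of \( f \) with
\( F(tv) = t^{\q}F(v) \). The function \( \log\|F(v)\| - \q\log\|v\| \)
descends to a continuous function on \( X \), so it is bounded. Therefore
\( \q^{-k}\log\|F^{k}(v)\| \) converges uniformly, and its limit \( G \)
has all the stated properties.
\end{proof}

In particular, \( e^{G} \) extends continuously to \( C \), with value
zero at the vertex. The last lemma of this section is a variant of a
differentiability theorem of Calder\'on and Zygmund \cite{CZ}.

\begin{lemma}\label{lem:taylor}
Let \( u \) be a continuous psh function on an open set
\( B \subset \C^{n} \), and let \( r_{k} > 0 \) tend to zero. For almost
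every \( x \in B \), there are a positive semi-definite Hermitian form
\( Q(z) = \sum Q_{ij}z_{i}\overline{z}_{j} \) and holomorphic polynomials
\( p_{k} \) such that
\[ r_{k}^{-2}u(x + r_{k}z) - \re p_{k}(z) \longrightarrow Q(z)
\quad \text{in } L^{1}_{\mathrm{loc}}(\C^{n}). \]
\end{lemma}

\begin{proof}
The derivatives
\( \nu_{ij} = \partial^{2}u/\partial z_{i}\partial\overline{z}_{j} \) are
measures. By Lebesgue's differentiation theorem, for almost every \( x \)
there are numbers \( Q_{ij} \) such that \( \nu_{ij} - Q_{ij}\,d\lambda \)
has total variation \( o(r^{2n}) \) on the ball of radius \( r \) about
\( x \). The matrix \( (Q_{ij}) \) is positive semi-definite because
\( u \) is psh. Put \( v_{k}(z) = r_{k}^{-2}u(x + r_{k}z) - Q(z) \), and
fix a ball \( D \) about the origin. Then the total variation of
\( \ddb v_{k} \) on \( D \) tends to zero.

Let \( N_{k} \) be the convolution of the measure
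\( (\Delta v_{k})|_{D} \) with the fundamental solution of the Laplacian.
Since the latter is locally integrable, \( N_{k} \to 0 \) in
\( L^{1}(D) \). The function \( w_{k} = v_{k} - N_{k} \) is harmonic on
\( D \). The forms \( \ddb w_{k} \) have harmonic coefficients and tend to
zero as currents, so they tend to zero in \( C^{\infty}(D) \).
Now \( \ddb \) maps the Fr\'echet space \( C^{\infty}(D, \R) \) onto that
of smooth closed real \( (1,1) \)-forms on the ball \( D \). By the open
mapping theorem, there are functions \( e_{k} \to 0 \) in
\( C^{\infty}(D, \R) \) such that \( w_{k} - e_{k} \) is pluriharmonic.

Thus \( v_{k} \) differs from the real part of a holomorphic function on
\( D \) by \( N_{k} + e_{k} \), which tends to zero in \( L^{1} \) on
smaller balls. We approximate these holomorphic functions by Taylor
polynomials, let \( D \) grow, and take a diagonal sequence.
\end{proof}

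\section{Uniformization in the non-uniruled case}

This section is devoted to the following result, which contains
Theorem~\ref{ThA} for non-uniruled \( X \). A Q-abelian variety may be
uniruled; that case is included for use in Theorem~\ref{ThB}.

\begin{theorem}\label{thm:unif}
Suppose that \( X \) is non-uniruled or Q-abelian. Then there are an
abelian variety \( A = \C^{n}/\Lambda \), a quasi-\'etale covering
\( \tau \colon A \to X \), and an endomorphism \( f_{A} \) of \( A \) with
\( \tau \circ f_{A} = f \circ \tau \). The map \( f_{A} \) is polarized by
\( \tau^{*}H \), and it is induced by \( z \mapsto \sqrt{\q}\,Tz + b \)
with \( T \) unitary. If \( X \) is not uniruled, then \( \kappa(X) = 0 \).
\end{theorem}

We say that a volume form is \emph{flat} if, in holomorphic coordinates,
it equals \( e^{\varphi}d\lambda \) with \( \varphi \) pluriharmonic.

\begin{lemma}\label{lem:vol}
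Under the hypothesis of \emph{Theorem~\ref{thm:unif}}, we have
\( K_{X}H^{n-1} = 0 \), and \( X_{\reg} \) carries a flat volume form
\( \Omega \) of finite mass such that \( f^{*}\Omega = \q^{n}\Omega \) on
\( X_{\reg} \cap f^{-1}(X_{\reg}) \).
\end{lemma}

\begin{proof}
As in \cite{NZ}, Theorem~3.2, we intersect the ramification formula
\( K_{X} = f^{*}K_{X} + R_{f} \) with \( (f^{*}H)^{n-1} \) and get
\begin{equation}\label{eq:ram}
(\q - 1)K_{X}H^{n-1} + R_{f}H^{n-1} = 0.
\end{equation}

Suppose that \( X \) is not uniruled. Let \( \mu \colon M \to X \) be a
resolution which is an isomorphism over \( X_{\reg} \), and let
\( e^{-\varphi} \) be a metric on \( K_{M} \) as in (A). The local
measures \( e^{\varphi}d\lambda \) glue to a measure \( \Omega \) on
\( M \). Its density is locally bounded, so its mass is finite.
Let \( \Theta \in c_{1}(K_{M}) \) be the curvature current, and let
\( \omega \) be the Fubini--Study form. The positive measure
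\( \Theta \wedge \mu^{*}\omega^{n-1} \) has mass
\( K_{M}(\mu^{*}H)^{n-1} = K_{X}H^{n-1} \), which is at most zero by
\eqref{eq:ram}. Hence \( K_{X}H^{n-1} = 0 \), and \( \Theta \) vanishes on
\( X_{\reg} \), where \( \omega \) is a K\"ahler form. So \( \Omega \) is
flat on \( X_{\reg} \).

Suppose instead that \( \alpha \colon A_{0} \to X \) is a quasi-\'etale
covering of degree \( m \) by an abelian variety. Let \( \zeta \) be a
non-zero holomorphic \( n \)-form on \( A_{0} \). The product of the
pullbacks of \( \zeta \) by the \( m \) local inverses of \( \alpha \) is
a nowhere vanishing \( m \)-canonical form \( \eta \) on \( X_{\reg} \).
Thus \( K_{X}H^{n-1} = 0 \), and \( \Omega = |\eta|^{2/m} \) is flat. Its
mass is finite, because \( \alpha^{*}\eta \) extends to \( A_{0} \) by
Hartogs' theorem.

In either case \( R_{f} = 0 \) by \eqref{eq:ram}. Hence
\( \log(f^{*}\Omega/\Omega) \) is pluriharmonic on
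\( X_{\reg} \cap f^{-1}(X_{\reg}) \), and it is constant by
Lemma~\ref{lem:const}. Comparing masses, we find
\( f^{*}\Omega/\Omega = \deg f = \q^{n} \).
\end{proof}

\begin{dfn}
A map \( \psi \colon \C^{n} \to X \) is a \emph{theta map} if
\( \psi = [\theta] \) for a holomorphic map
\( \theta \colon \C^{n} \to C^{\times} \) satisfying
\( G(\theta(z)) = \|z\|^{2} \).
\end{dfn}

\begin{proposition}\label{prop:exist}
Under the hypothesis of \emph{Theorem~\ref{thm:unif}}, a theta map exists.
\end{proposition}

\begin{proof}
Take a coordinate ball \( B \subset X_{\reg} \) with a holomorphic section
\( s \colon B \to C^{\times} \). We put \( u = G \circ s \) and
\( r_{k} = \q^{-k/2} \), and we write \( \Omega = \delta\,d\lambda \) on
\( B \). By Lemma~\ref{lem:vol}, \( \Omega \) is a finite
\( f \)-invariant measure on \( X \), and it is equivalent to
\( d\lambda \) on \( B \). By Poincar\'e's recurrence theorem, we can
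choose \( x \in B \) for which the conclusion of Lemma~\ref{lem:taylor}
holds and \( f^{k}(x) \to x \) along a subsequence. We let \( k \) run
through this subsequence and set
\[ \theta_{k}(z) := e^{-p_{k}(z)}\,F^{k}\bigl(s(x + r_{k}z)\bigr). \]
The domains of these maps exhaust \( \C^{n} \), and
\[ G(\theta_{k}(z)) = \q^{k}u(x + r_{k}z) - \re p_{k}(z)
\longrightarrow Q(z) \quad \text{in } L^{1}_{\mathrm{loc}}(\C^{n}). \]
By the sub-mean value inequality, the psh functions
\( G \circ \theta_{k} \) are locally uniformly bounded above. Hence the
maps \( \theta_{k} \) are locally uniformly bounded in \( \C^{N+1} \).
By Montel's theorem, we may assume that they converge to a holomorphic map
\( \theta \colon \C^{n} \to C \). The continuous functions
\( e^{G} \circ \theta \) and \( e^{Q} \) agree almost everywhere, and
hence everywhere. Thus \( \theta \) has no zero and
\( G \circ \theta = Q \).

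It remains to prove that \( Q \) is positive definite, since a linear
change of \( z \) then gives \( Q = \|z\|^{2} \).
The maps \( \psi_{k}(z) = f^{k}(x + r_{k}z) \) converge locally uniformly
to \( \psi = [\theta] \), and \( \psi(0) = x \in X_{\reg} \).
Near the origin,
\[ \psi_{k}^{*}\Omega = \q^{nk}r_{k}^{2n}\,\delta(x + r_{k}z)\,d\lambda
= \delta(x + r_{k}z)\,d\lambda. \]
So \( \psi^{*}\Omega = \delta(x)\,d\lambda \) there, and \( d\psi \) is
invertible at the origin. If \( Q(a) = 0 \), then \( \theta \) is bounded
on the line \( \C a \), and hence constant on it. This forces \( a = 0 \).
\end{proof}

\begin{lemma}\label{lem:theta}
Let \( \psi = [\theta] \) and \( \psi' = [\theta'] \) be theta maps.
Then\emph{:}
\begin{enumerate}
\item\label{T1} \( z \mapsto f(\psi(z/\sqrt{\q})) \) is a theta map, and
so is \( \psi \circ \gamma \) for every \( \gamma \in \En \).
\item\label{T2} \( \psi \) is open and has discrete fibers.
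\item\label{T3} If \( \psi(a) = \psi'(a') \), then
\( \psi' = \psi \circ \gamma \) for some \( \gamma \in \En \) with
\( \gamma(a') = a \).
\item\label{T4} \( \psi \) is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{T1}: The first map is lifted by \( F(\theta(z/\sqrt{\q})) \).
For the second, write \( \|\gamma(z)\|^{2} = \|z\|^{2} + \re p(z) \) with
\( p \) holomorphic and affine, and take \( e^{-p}\,(\theta \circ \gamma) \).

\eqref{T2}: Let \( c \) be a holomorphic disc in a fiber. Then
\( \theta \circ c = hv \) for a fixed \( v \in C^{\times} \) and a nowhere
vanishing holomorphic function \( h \). So
\( \|c\|^{2} = \log|h| + G(v) \) is harmonic, and \( c \) is constant.
Thus the fibers are discrete. A holomorphic map with discrete fibers
between normal complex spaces of the same pure dimension is open
(cf.\ \cite{GR}).

\eqref{T3}: We call a point of \( \C^{n} \) \emph{regular} for \( \psi \)
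if \( \psi \) is locally biholomorphic there. By \eqref{T2}, the regular
points form a dense open set.
Assume first that \( a \) and \( a' \) are regular for \( \psi \) and
\( \psi' \), respectively. Let \( \gamma = \psi^{-1} \circ \psi' \) be the
germ sending \( a' \) to \( a \). Then
\( \theta' = h\,(\theta \circ \gamma) \) for a unit \( h \), so
\( \|z\|^{2} - \|\gamma(z)\|^{2} = \log|h| \) is pluriharmonic. This says
that the Jacobian matrix of \( \gamma \) is unitary at each point. Being
holomorphic, the matrix is constant. Hence \( \gamma \in \En \), and
\( \psi' = \psi \circ \gamma \) on \( \C^{n} \) by the identity theorem.

In general, let \( W \) and \( W' \) be open neighborhoods of \( a \) and
\( a' \). By openness, the images of their regular points both meet the
non-empty open set \( \psi(W) \cap \psi'(W') \) in dense open subsets.
So there are regular points \( a_{j} \to a \) and \( a'_{j} \to a' \) with
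\( \psi(a_{j}) = \psi'(a'_{j}) \). Since the unitary group is compact, the
corresponding elements \( \gamma_{j} \in \En \) have a convergent
subsequence. Its limit is the required \( \gamma \).

\eqref{T4}: By \eqref{T2} and \eqref{T3}, the images of theta maps are
open, and any two of them are equal or disjoint. By \eqref{T1}, their
union is the set of values of theta maps at the origin. This set is
compact, because the holomorphic maps \( \theta \) with
\( G \circ \theta = \|z\|^{2} \) form a compact family by Montel's
theorem. As \( X \) is connected, there is only one image, and it is
\( X \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We fix a theta map \( \psi \) and put
\[ \Gamma := \{\gamma \in \En \mid \psi \circ \gamma = \psi\}. \]
This group is discrete, since \( \psi \) is injective near a regular
point. By Lemma~\ref{lem:theta}, \( \psi \) is open and surjective, and
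its fibers are the \( \Gamma \)-orbits. Hence \( \C^{n}/\Gamma \) is
homeomorphic to \( X \), and in particular compact. By (C), the
translations in \( \Gamma \) form a lattice \( \Lambda \) of rank \( 2n \)
and of finite index. So \( \psi \) induces a finite surjective holomorphic
map \( \tau \) from the compact torus \( A = \C^{n}/\Lambda \) to \( X \).
Then \( \tau^{*}H \) is ample, \( A \) is an abelian variety, and
\( \tau \) is a morphism. From \( 0 \sim \tau^{*}K_{X} + R_{\tau} \) and
\( K_{X}H^{n-1} = 0 \) we get \( R_{\tau} = 0 \). Thus \( \tau \) is
quasi-\'etale.

By Lemma~\ref{lem:theta} again,
\( f(\psi(z/\sqrt{\q})) = \psi(\gamma_{0}(z)) \) for some
\( \gamma_{0} \in \En \). In other words,
\( f \circ \psi = \psi \circ \ell \) for
\( \ell(z) = \gamma_{0}(\sqrt{\q}\,z) \). For \( \gamma \in \Lambda \),
the translation \( \ell\gamma\ell^{-1} \) satisfies
\[ \psi\ell\gamma\ell^{-1} = f\psi\gamma\ell^{-1} = f\psi\ell^{-1} = \psi, \]
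so it belongs to \( \Lambda \). Therefore \( \ell \) descends to the
required endomorphism \( f_{A} \).

Finally, let \( X \) be non-uniruled. We now know that \( X \) is
Q-abelian, so both constructions in the proof of Lemma~\ref{lem:vol}
apply. By Lemma~\ref{lem:const}, the two flat volume forms are
proportional. Hence \( \eta \) is locally bounded on \( M \), and it
extends to a non-zero section of \( mK_{M} \). Thus
\( 0 \leq \kappa(X) \leq \kappa(A) = 0 \).
\end{proof}

\section{Proofs of Theorems~\ref{ThA} and \ref{ThB}}

We first descend \( f \) along the MRC fibration.

\begin{lemma}\label{lem:MRC}
There is a model \( p \colon X \ratmap Y \) of the MRC fibration of a
resolution of \( X \), with \( Y \) normal and projective, such
that\emph{:}
\begin{enumerate}
\item\label{M1} The graph \( \Gamma_{p} \subset X \times Y \) is
equi-dimensional over \( Y \).
\item\label{M2} \( p \circ f = g \circ p \) for an endomorphism \( g \) of
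\( Y \), and \( g^{*}L \sim \q L \) for an ample divisor \( L \).
\end{enumerate}
\end{lemma}

The proof uses the classical properties of Chow forms
(cf.\ \cite{GKZ}, Chapters~3 and~4). Let \( D \) be very ample on \( X \),
and let \( W \subset X \) be an irreducible subvariety of dimension
\( d \). The tuples
\( (s_{0}, \ldots, s_{d}) \in \OH^{0}(X, \SO_{X}(D))^{d+1} \) with a
common zero on \( W \) form an irreducible hypersurface. Its equation is
the \emph{Chow form} of \( W \) for \( D \), and it has degree
\( WD^{d} \) in each \( s_{i} \). The Chow form of an effective
\( d \)-cycle is defined multiplicatively, and it determines the cycle.
The Chow forms of the effective \( d \)-cycles on \( X \) of a given
degree make up a closed subset of the projective space of all forms of
that multi-degree.

\begin{proof}
By (B), we have an MRC fibration \( X \ratmap Y_{0} \) and a dominant
rational self-map \( g \) of \( Y_{0} \) induced by \( f \). For general
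\( y \in Y_{0} \), the closure \( X_{y} \) of the fiber is irreducible,
and its dimension \( d \) and degree \( e = X_{y}H^{d} \) do not depend on
\( y \). Since \( f \) is finite, \( f(X_{y}) = X_{g(y)} \).

Sending \( y \) to the Chow form of \( X_{y} \) \emph{for the divisor}
\( \q H \), we get a generically injective rational map from \( Y_{0} \)
to a projective space. Let \( Y \) be the normalization of the closure of
the image, and let \( L \) be the pullback of the hyperplane class. We
identify \( Y \) birationally with \( Y_{0} \). Now every \( y \in Y \)
defines an effective \( d \)-cycle \( X_{y} \), with Chow form \( R_{y} \)
for \( \q H \).

\eqref{M1}: A point \( x \) lies in \( \Supp X_{y} \) exactly when
\( R_{y} \) vanishes on all tuples of sections which vanish at \( x \).
This condition on \( (x, y) \) is closed, so it holds throughout
\( \Gamma_{p} \). Hence the fibers of \( \Gamma_{p} \to Y \) have
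dimension at most \( d \), and therefore pure dimension \( d \).

\eqref{M2}: Consider the following forms in
\( s_{0}, \ldots, s_{d} \in \OH^{0}(X, \SO_{X}(H)) \), up to scalars:
\[ a(y) := R_{y}(s_{0}^{\q}, \ldots, s_{d}^{\q}), \qquad
b(y) := R_{y}(f^{*}s_{0}, \ldots, f^{*}s_{d}). \]
They are non-zero for every \( y \in Y \), because \( d + 1 \) general
hyperplanes have no common point on \( \Supp X_{y} \) or on
\( f(\Supp X_{y}) \). Their coefficients are linear in those of
\( R_{y} \). Thus \( a \) and \( b \) are morphisms from \( Y \) to
projective spaces, and
\( a^{*}\SO(1) \simeq b^{*}\SO(1) \simeq \SO_{Y}(L) \). In particular,
\( a \) is finite.

Let \( y \) be general. Each of \( a(g(y)) \) and \( b(y) \) vanishes
exactly when \( s_{0}, \ldots, s_{d} \) have a common zero on
\( X_{g(y)} = f(X_{y}) \). So they are powers of the same irreducible
form. Their degrees in each variable are \( \q^{d+1}e \) and
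\( \q^{d}e \), respectively. Consequently,
\begin{equation}\label{eq:chow}
a(g(y)) = b(y)^{\q}.
\end{equation}
Raising forms to the \( \q \)-th power is a morphism of projective spaces
which pulls \( \SO(1) \) back to \( \SO(\q) \). Hence \( a \circ g \) is a
morphism, and so is \( g \) by Lemma~\ref{lem:ext}. Moreover,
\eqref{eq:chow} gives \( g^{*}L \sim \q L \).
\end{proof}

\begin{remark}
Lemma~\ref{lem:MRC}, and the choice of \( Y \) by means of the Chow
variety, are due to Nakayama \cite{Ny} (cf.\ \cite{NZ}, Lemma~4.1, and
\cite{Zs}, Proposition~2.2.4). The identity \eqref{eq:chow} takes the
place of the intersection sheaves and Deligne pairings used there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThA}]
If \( X \) is not uniruled, we take \( V = A \) from
Theorem~\ref{thm:unif}. Let \( X \) be uniruled, and let \( p \), \( Y \),
\( g \) be as in Lemma~\ref{lem:MRC}. Theorem~\ref{thm:unif} gives a
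quasi-\'etale covering \( \alpha \colon A \to Y \) by an abelian variety
and a lift \( f_{A} \) of \( g \), polarized by \( \alpha^{*}L \).
(If \( Y \) is a point, we take \( A = Y \).) We change the base to
\( A \), as in \cite{NZ}, Lemma~4.4.

The general fibers of \( p \) are irreducible, so
\( K = \C(X) \otimes_{\C(Y)} \C(A) \) is a field. Let
\( \tau \colon V \to X \) be the normalization of \( X \) in \( K \), and
let \( \pi \colon V \ratmap A \) be the induced map. The endomorphism
\( f^{*} \otimes f_{A}^{*} \) of \( K \) defines a rational self-map
\( f_{V} \) of \( V \) satisfying (1). It is a morphism by
Lemma~\ref{lem:ext}, and it is polarized by \( \tau^{*}H \).

Let \( X^{\circ} \subset X \) be the open set on which \( p \) is defined
and takes values in \( Y_{\reg} \). Its complement has codimension at
least two, since \( X \) and \( Y \) are normal and \( \Gamma_{p} \to Y \)
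is equi-dimensional. The scheme \( X^{\circ} \times_{Y} A \) is finite and
\'etale over \( X^{\circ} \), with function field \( K \). It is therefore
\( \tau^{-1}(X^{\circ}) \), and (2) follows.

The general fibers of \( \pi \) are birational to those of \( p \), and
\( A \) is not uniruled. So \( \pi \) is an MRC fibration by (B). The
finite morphism \( \tau \times \alpha \) maps each fiber of
\( \Gamma_{\pi} \to A \) into a fiber of \( \Gamma_{p} \to Y \). Hence
\( \Gamma_{\pi} \to A \) is equi-dimensional, which proves (4).
\end{proof}

We turn to Theorem~\ref{ThB}. For the data just constructed, let \( Z \)
be the normalization of \( \Gamma_{\pi} \), with projections
\( \rho \colon Z \to V \) and \( \varpi \colon Z \to A \). We write
\( Z_{a} \) for the scheme-theoretic fiber over \( a \in A \). Since
\( f_{V} \) and \( f_{A} \) are polarized with the same \( \q \), their
product induces an endomorphism \( f_{Z} \) of \( Z \), again polarized
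with this \( \q \). As \( f_{A} \) is induced by a similarity of ratio
\( \sqrt{\q} > 1 \), we have
\begin{equation}\label{eq:exp}
f_{A}^{k}(U) = A \quad \text{for every non-empty open } U \subset A
\text{ and } k \gg 0.
\end{equation}
The next proof combines \eqref{eq:exp} with the trace argument of
\cite{NZ}, Lemmas~4.7 and~4.8.

\begin{lemma}\label{lem:flat}
The morphism \( \varpi \) is flat, and all its fibers are irreducible,
normal, and rationally connected.
\end{lemma}

\begin{proof}
This holds over a dense Zariski open set \( U \subset A \). Take \( k \)
with \( f_{A}^{k}(U) = A \), and let \( Z' \to A \) be the base change of
\( \varpi \) by the \'etale morphism \( f_{A}^{k} \). It suffices to prove
the assertions for \( Z' \) over \( U \). Now \( Z' \) is a normal
variety, and \( h = (f_{Z}^{k}, \varpi) \colon Z \to Z' \) is a finite
surjective morphism over \( A \). By the trace map, \( \SO_{Z'} \) is a
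direct summand of \( h_{*}\SO_{Z} \). Hence \( Z' \) is flat over \( U \),
and \( \SO_{Z'_{b}} \) is a direct summand of \( h_{*}\SO_{Z_{b}} \) for
\( b \in U \). If a subring \( R \) of a normal domain \( S \) is a direct
summand as an \( R \)-module, then \( rS \cap R = rR \) for all
\( r \in R \), so \( R \) is a normal domain. Thus \( Z'_{b} \) is normal.
It is irreducible and rationally connected, being the image of \( Z_{b} \).
\end{proof}

\begin{lemma}\label{lem:exc}
Suppose that \( \dim Z = \dim A + 1 \). Then the exceptional locus \( E \)
of \( \rho \) is empty, or is finite and \'etale of degree at most two
over \( A \).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, \( \varpi \) is smooth with fibers
\( \PP^{1} \). The maps \( Z_{b} \to Z_{f_{A}(b)} \) induced by
\( f_{Z} \) have degree \( \q \). The set \( E \) is the union of the
curves contracted by \( \rho \). A curve is contracted exactly when its
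image under the finite open map \( f_{Z} \) is. Hence
\( f_{Z}^{-1}(E) = E \).

Let \( E' \) be the union of the components of \( E \) which dominate
\( A \); then \( f_{Z}(E') \subset E' \). Choose a dense Zariski open set
\( U \subset A \) over which \( E = E' \) and \( E_{b} := E \cap Z_{b} \)
has a constant finite number \( m \) of points. By \eqref{eq:exp}, every
point of \( E \) is the image of a point of \( E \) over \( U \) under a
power of \( f_{Z} \). Thus \( E = E' \).

For general \( b \), the set \( E_{f_{A}(b)} \) and its full preimage
\( E_{b} \) both have \( m \) points. So \( Z_{b} \to Z_{f_{A}(b)} \) is
totally ramified along \( E_{b} \), and the Hurwitz formula gives
\( m \leq 2 \). Total ramification is a closed condition, so it holds at
every point of \( E = E' \). Hence \( E_{b} \to E_{f_{A}(b)} \) is
bijective for every \( b \). By \eqref{eq:exp}, all fibers of
\( E \to A \) have exactly \( m \) points. Since \( A \) is normal and is
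dominated by each component of \( E \), the finite morphism \( E \to A \)
is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
We have \( \kappa(X) \leq 0 \) by Theorem~\ref{ThA}. Let \( X' \to X \) be
a quasi-\'etale covering to which \( f \) lifts. The lift is polarized, so
the construction above applies to \( X' \) and gives \( V \), \( Z \), and
\( A \). By (D), a resolution \( M \) of \( V \) has
\( \pi_{1}(M) \simeq \Z^{2\dim A} \). Thus
\[ \tilde{q}(X') \leq \tilde{q}(V) = \dim A \leq n, \]
and \( q^{\natural} \leq n \). We now choose \( X' \) with
\( \tilde{q}(X') = q^{\natural} \). Since \( f \) also lifts to the
quasi-\'etale covering \( V \to X \), we have \( \dim A = q^{\natural} \).

If \( q^{\natural} = 0 \), then \( V \) is rationally connected, and
\eqref{B1} follows. If \( q^{\natural} = n \), then \( V \) is birational
to \( A \), so \( V \) and hence \( X \) are Q-abelian by
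Theorem~\ref{thm:unif}. Conversely, if \( X \) is Q-abelian, then the same
theorem lifts \( f \) to a quasi-\'etale covering by an abelian variety.
This proves \eqref{B2}.

The first part of \eqref{B3} is Lemma~\ref{lem:flat}. The morphism
\( M \to X \) is finite and \'etale over a dense Zariski open set
\( U \), and \( \pi_{1}(U) \to \pi_{1}(X) \) is surjective because \( X \)
is normal. So the image of \( \pi_{1}(M) \) has finite index in
\( \pi_{1}(X) \), which is the second part.

For \eqref{B4}, we change the base by the multiplication
\( \nu \colon A \to A \) by two, as in \cite{NZ}, Lemma~4.9. The
endomorphism \( f_{A} \) lifts through \( \nu \) to the one induced by
\( z \mapsto \sqrt{\q}\,Tz + b/2 \). Hence \( f_{Z} \) lifts to the
\'etale covering \( \widehat{Z} = Z \times_{A, \nu} A \). Let
\( \widehat{Z} \to \widehat{V} \to V \) be the Stein factorization. Then
\( \widehat{V} \to V \) is \'etale outside \( \rho(E) \), so it is
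quasi-\'etale, and \( f_{V} \) lifts to \( \widehat{V} \) by
Lemma~\ref{lem:ext}. The new diagram still satisfies \eqref{B3}, and its
exceptional locus is \( E \times_{A, \nu} A \). Now \( \nu^{*} \) is zero
on \( \OH^{i}(A, \Z/2\Z) \) for \( i > 0 \). For \( i = 1 \), this and
Lemma~\ref{lem:exc} show that the exceptional locus splits into at most
two disjoint sections. For \( i = 2 \), it shows that there is no
obstruction to lifting the structure group of \( \widehat{Z} \to A \) from
\( \operatorname{PGL}(2, \C) \) to \( \operatorname{SL}(2, \C) \).
Thus \eqref{B4} holds.
\end{proof}

\begin{example}\label{ex:join}
Let \( \Phi = 0 \) define a smooth plane cubic \( D \), with a flex as
origin. Duplication on \( D \) pulls \( \SO_{D}(1) \) back to
\( \SO_{D}(4) \), so it is given by a triple \( P \) of quartic forms with
no common zero on \( D \). The join
\[ X = \{(x : y) \in \PP^{5} \mid x, y \in \C^{3},\
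\Phi(x) = \Phi(y) = 0\} \]
is a normal threefold, with the polarized endomorphism
\( f(x : y) = (P(x) : P(y)) \). It is obtained from a \( \PP^{1} \)-bundle
over \( D \times D \) by contracting two disjoint sections onto the
disjoint curves \( D_{1} = \{y = 0\} \) and \( D_{2} = \{x = 0\} \)
(cf.\ \cite{GP}, Proposition~1.4). Along each \( D_{i} \), it is locally
the product of a disc and the cone over \( D \). Hence it is not
log-terminal there.

Let \( V \to X \) be any quasi-\'etale covering. By \cite{KM},
Proposition~5.20, \( V \) has a singular point above every point of
\( D_{1} \cup D_{2} \). So \( \Sing V \) contains two disjoint curves. In
particular, \( X \) is not Q-abelian, and
\( q^{\natural}(X, f) = 2 = \dim X - 1 \) by Theorem~\ref{ThB}.
Being singular, \( V \) is not a \( \PP^{1} \)-bundle over an abelian
variety. Suppose that such a bundle had a birational morphism onto \( V \)
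with a single section as exceptional locus. Then \( \Sing V \) would lie
in the image of the section, which is irreducible of dimension at most
one. This is impossible. Thus neither alternative of \cite{NZ},
Theorem~1.3~(4), holds for \( (X, f) \).
\end{example}

\end{document}
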